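\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\heading}[1]{\vskip .3cm \noindent\textbf{#1}\hskip .4cm}
\newcommand{\JB}{\mathrm{JB}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\INC}{\textup{\textbf{[INC]}}}
\newcommand{\EXC}{\textup{\textbf{[EXC]}}}
\newcommand{\w}{\omega}
\newcommand{\f}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Characterization of\\ Implementable Joint Posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lagziel and Lehrer proved that a partially informed mediator can publicly induce a joint belief if and only if its support is measurable for the mediator and its likelihood ratios are internally and externally consistent. We give a short, self-contained proof of their theorem. It replaces their two-stage inductive construction by one formula: the probability of the signal at a state is the smallest product of likelihood ratios along a walk from that state. The formula also gives the largest probability with which the joint belief can be induced.
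\end{abstract}

\noindent\emph{Journal of Economic Literature} classification numbers: C72, D82, D83.

\section{Introduction}\label{sec:intro}

If a mediator can lead privately informed players to a given profile of beliefs, which signal should it send? The profile dictates ratios between the signal's probabilities at different states, and the mediator's limited information forces some of these probabilities to be equal. Since a probability cannot exceed one, each chain of such requirements puts an upper bound on the signal. We show that the mediator can simply use the best of these bounds at every state.

This yields a short proof of the main theorem of \citet{LL}. Their model has a finite state space, a common prior, a partition for each player, and a partition $F$ for a mediator who signals publicly. The theorem says that a joint belief is implementable exactly when its support is $F$-measurable and two product conditions hold. \emph{Internal consistency} concerns cycles inside a common knowledge component (CKC), and \emph{external consistency} concerns loops through several CKCs. We prove the theorem in full, for any number of players and any support, without relying on other results.

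\heading{Chaining upper bounds: motivating example.}
Take four equally likely states, one player with partition $\{\{\w_1,\w_2\},\{\w_3,\w_4\}\}$, and a mediator with $F=\{\{\w_1\},\{\w_2,\w_3\},\{\w_4\}\}$. The target beliefs are $(\frac23,\frac13)$ in the player's first cell and $(\frac34,\frac14)$ in the second. Writing $t_k$ for the probability of the signal at $\w_k$, we need
\[
t_4=\tfrac13t_3,\qquad t_3=t_2,\qquad t_2=\tfrac12t_1.
\]
The middle equation comes from the mediator's partition, and the other two from Bayes' rule. As $t_1\le1$, following the chain gives $t_2,t_3\le\frac12$ and $t_4\le\frac16$. The vector of bounds $(1,\frac12,\frac12,\frac16)$ itself solves the equations.

Now let the mediator also confuse $\w_1$ with $\w_4$. The chain closes into a loop with product $\frac16$. Going around it $k$ times gives $t_4\le6^{-k}$, so the target can no longer be induced. The consistency conditions exclude this kind of collapse.

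\heading{The argument.}
A \emph{walk} may move between two states that some player confuses, and such a move is weighted by the required likelihood ratio. It may also \emph{jump}, with weight one, between two states that the mediator confuses, provided they lie in \emph{different} CKCs. Thanks to this proviso, every closed walk is already one of the cycles or loops in the hypotheses, so its weights multiply to one. Hence there is a lightest walk from each state, and we take its weight as the probability of the signal. Prefixing a move to a lightest walk gives an inequality, and prefixing the reverse move gives the opposite one. These are the required equations.

\heading{Related literature.}
The model, the conditions and the characterization are due to \citet{LL}, who take the notion of a loop from \citet{LLW}. Their sufficiency proof first builds a function on each CKC by induction on distance. It then forms a second graph, whose vertices are the CKCs, and rescales the functions by a second induction. Finally, it compares shortest paths to show that the rescaling is well defined, verifies measurability by cases, and normalizes. Our formula replaces this entire construction. The necessity argument and the passage from beliefs to ratios are routine, and there we follow them.

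Cycle conditions for a common prior go back to \citet{RN} and \citet{HS}, and the underlying graph-theoretic fact is that a balanced gain graph has a potential \citep[see][]{Z}. \citet{LL} observe that implementability amounts to the existence of a common prior once the mediator is added as an agent. A proof along that route must derive the cycle equations of the enlarged model from the two consistency conditions, prove or import the common-prior criterion, and rescale the result into a signal. Here the closed walks are covered by the hypotheses as they stand, and no base states or scaling constants are chosen.

Defining a potential by a minimum over walks is a classical idea. It is the shortest-path potential of \citet{G} \citep[see][Chapter~8]{S}, known in economics through cyclic monotonicity \citep{Ro}. Our contribution is the choice of walks that fits this device to the two conditions, together with the observation that the resulting potential is already a signal, and indeed the most likely one.

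\heading{The structure of the paper.}
Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:main} gives the conditions, the formula and the theorem. Section~\ref{sec:ext} shows that the signal is maximal, and Section~\ref{sec:concl} concludes. The proofs are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

The definitions in this section are those of \citet{LL}. The state space $\Omega$ is finite and carries a strictly positive prior $\mu$. Player $i\in N=\{1,\dots,n\}$ has a partition $\Pp_i$ of $\Omega$, and the mediator has a partition $F$. The cells containing $\w$ are $\Pp_i(\w)$ and $F(\w)$. A set is \emph{$F$-measurable} if it is a union of cells of $F$. A function on a subset of $\Omega$ is \emph{$F$-measurable} if it takes equal values at any two states of its domain that share a cell of $F$.

\subsection{Bayesian updating and joint beliefs}

A \emph{signaling function} is an $F$-measurable map $\tau:\Omega\to\Delta(S)$, with $S$ finite. If $\tau(s\mid\w)>0$, the posterior $\mu_{\tau,i}(\cdot\mid\Pp_i(\w),s)$ of player $i$ is the distribution on $\Pp_i(\w)$ proportional to $\mu(\cdot)\tau(s\mid\cdot)$.

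\begin{definition}\label{def:JB}
A \emph{joint belief} assigns to each $(\w,i)\in\Omega\times N$ a vector $\JB(\w,i)\in\Delta(\Omega)\cup\{0\}$, not always zero, subject to four requirements.
\begin{enumerate}[\upshape(a)]
\item If $\JB(\w,i)(\w)>0$ for one player $i$, the same holds for every player.
\item The support of a nonzero $\JB(\w,i)$ contains $\w$ and lies in $\Pp_i(\w)$, and $\JB(\w',i)\ne0$ for each $\w'$ in this support.
\item Nonzero values of $\JB(\cdot,i)$ within one cell of $\Pp_i$ coincide.
\item For $\w'\in\Pp_i(\w)\cap\Pp_j(\w)$, the ratio $\JB(\w,i)(\w)/\JB(\w',i)(\w')$ is unchanged when $j$ replaces $i$, provided both denominators are nonzero.
\end{enumerate}
\end{definition}

Let $\Omega_+$ be the set of states $\w$ with $\JB(\w,i)(\w)>0$ for some, hence every, player $i$. A pair $(\tau,s)$ \emph{implements} $\JB$ if $\{\w:\tau(s\mid\w)>0\}=\Omega_+$ and
\[
\mu_{\tau,i}(\cdot\mid\Pp_i(\w),s)=\JB(\w,i)\qquad\text{for all }\w\in\Omega_+\text{ and }i\in N.
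\]

\subsection{The graph of information and PL functions}

The graph $G_+=(\Omega_+,E_+)$ has an \emph{edge} $(\w,\w')$ whenever $\w,\w'\in\Omega_+$ and $\w'\in\Pp_i(\w)$ for some $i$. A \emph{path} is a finite sequence of states in which consecutive states form edges. Repetitions are allowed, and a single state is a path. We write $\w\twoheadrightarrow\w'$ if a path leads from $\w$ to $\w'$. This is an equivalence relation, and its classes are the CKCs of $G_+$.

A \emph{posterior likelihood} (PL) function is a map $\f:E_+\to(0,\infty)$ with $\f(\w',\w)=1/\f(\w,\w')$. The \emph{weight} of a path is the product of $\f$ over its edges, an empty product being one. A joint belief induces the PL function
\begin{equation}\label{eq:phi}
\f_{\JB}(\w,\w')=\frac{\JB(\w,i)(\w)}{\JB(\w',i)(\w')}\cdot\frac{\mu(\w')}{\mu(\w)},\qquad \w'\in\Pp_i(\w),
\end{equation}
which does not depend on the choice of $i$, by Definition~\ref{def:JB}(d).

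\subsection{Cycles and loops}

\begin{definition}\label{def:loop}
An \emph{$F$-cycle} is a path whose first and last states share a cell of $F$. An \emph{$F$-loop} is a sequence $((\w_k,\bar\w_k))_{k=1}^m$ of pairs of states in $\Omega_+$ such that, with $\w_{m+1}=\w_1$,
\[
\w_k\twoheadrightarrow\bar\w_k,\qquad
\bar\w_k\not\twoheadrightarrow\w_{k+1},\qquad
\bar\w_k\in F(\w_{k+1})\qquad\text{for every }k.
\]
\end{definition}

\section{Consistency conditions and main result}\label{sec:main}

\subsection{Internal and external consistency}

\begin{definition}
A PL function satisfies \emph{internal consistency}, \INC, if every $F$-cycle has weight one.
\end{definition}

Under \INC, any two paths from $\w$ to $\w'$ have the same weight, because going out along one and back along the other is an $F$-cycle. We write $\f(\w,\w')$ for this common weight. This is the extension of $\f$ in which the second condition is phrased.

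\begin{definition}
An internally consistent PL function satisfies \emph{external consistency}, \EXC, if $\prod_{k=1}^m\f(\w_k,\bar\w_k)=1$ for every $F$-loop.
\end{definition}

We now give the construction. Call a pair $(\w,\w')$ of states in $\Omega_+$ a \emph{jump} if $\w'\in F(\w)$ and $\w\not\twoheadrightarrow\w'$. So far $\f$ is undefined on such pairs, and we give them the value one. A \emph{move} is an edge or a jump. The reverse of a move is a move, with the reciprocal value of $\f$. A \emph{walk} is a finite sequence of states in which consecutive states form moves, and its weight is the product of $\f$ over these moves. Set
\begin{equation}\label{eq:star}
f^*(\w)=\min\{\text{weight of }W:\ W\text{ is a walk starting at }\w\}.
\end{equation}

\begin{proposition}\label{prop}
Let $\f$ be a PL function. It satisfies \INC\ and \EXC\ if and only if some $F$-measurable $f:\Omega_+\to(0,\infty)$ satisfies
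\begin{equation}\label{eq:ratio}
\f(\w,\w')=\frac{f(\w)}{f(\w')}\qquad\text{for every }(\w,\w')\in E_+.
\end{equation}
In that case the minimum in Eq.~\eqref{eq:star} exists and lies in $(0,1]$, and one may take $f=f^*$.
\end{proposition}

The equivalence is Proposition~1 of \citet{LL}. The proof through $f^*$ is in Appendix~\ref{app:prop}.

\subsection{Main characterization}

By Bayes' rule, Eq.~\eqref{eq:ratio} is precisely what the probabilities of an implementing signal must satisfy. The theorem follows (see Appendix~\ref{app:thm}).

\begin{theorem}[\citealp{LL}, Theorem~1]\label{thm}
A joint belief $\JB$ is implemented by some signaling function $\tau$ and signal $s$ if and only if
\begin{enumerate}[\upshape(i)]
\item $\Omega_+$ is $F$-measurable, and
\item $\f_{\JB}$ satisfies \INC\ and \EXC\ in $G_+$.
\end{enumerate}
\end{theorem}

The signal used in the proof is sent with probability $f^*(\w)$ at $\w\in\Omega_+$, where $f^*$ is computed from $\f_{\JB}$, and is never sent elsewhere.

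\section{An extension: the most likely signal}\label{sec:ext}

A mediator who benefits from a joint belief wants to induce it as often as possible. The signal just constructed does so at all states simultaneously (see Appendix~\ref{app:cor}).

\begin{corollary}\label{cor}
Let $\JB$ be implementable. Under any signaling function, the signals that implement $\JB$ have total probability at most $f^*(\w)$ at each $\w\in\Omega_+$. Hence the largest probability with which $\JB$ can be induced is $\sum_{\w\in\Omega_+}\mu(\w)f^*(\w)$.
\end{corollary}

In the motivating example, $f^*=(1,\frac12,\frac12,\frac16)$ and this probability is $\frac{13}{24}$. For one uninformed player, a fully informed mediator and a target posterior $\nu$, the corollary reduces to the value $\min_{\w\in\Omega_+}\mu(\w)/\nu(\w)$, familiar from the splitting of priors \citep{AM,KG}.

\section{Conclusion}\label{sec:concl}

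Internal and external consistency guarantee that no closed walk can lower the bounds that a target belief places on a signal. The best bounds are then positive, and they form an implementing signal. Thus one formula proves the characterization of \citet{LL} and tells how often an implementable belief can be induced.

\appendix

\section{Proofs}\label{app}

\subsection{The proof of Proposition~\ref{prop}}\label{app:prop}

\heading{Part 1: Necessity.}
Suppose an $F$-measurable $f>0$ satisfies Eq.~\eqref{eq:ratio}. The weight of a path from $\w$ to $\w'$ telescopes to $f(\w)/f(\w')$, which is one for an $F$-cycle. For an $F$-loop, $f(\bar\w_k)=f(\w_{k+1})$, so $\prod_k\f(\w_k,\bar\w_k)=\prod_kf(\w_k)/f(\w_{k+1})=1$.

\heading{Part 2: Sufficiency.}
Assume \INC\ and \EXC.

\emph{The minimum exists.} Every closed walk has weight one. Indeed, if it has no jump, it is an $F$-cycle and \INC\ applies. Otherwise, rotate it to end with a jump. It then consists of paths from $\w_k$ to $\bar\w_k$ (possibly single states), each followed by a jump $(\bar\w_k,\w_{k+1})$, with $\w_{m+1}=\w_1$. These pairs $(\w_k,\bar\w_k)$ form an $F$-loop by definition, and \EXC\ applies. Therefore, cutting closed stretches out of a walk preserves its weight, and in Eq.~\eqref{eq:star} it suffices to consider the finitely many walks with no repeated state. So $f^*(\w)$ exists and is positive. The one-state walk gives $f^*(\w)\le1$.

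\emph{The ratios are correct.} Let $(\w,\w')$ be a move. Prefixing it to a lightest walk from $\w'$ gives $f^*(\w)\le\f(\w,\w')f^*(\w')$. The same inequality for the reverse move reads $f^*(\w')\le f^*(\w)/\f(\w,\w')$. Hence
\begin{equation}\label{eq:move}
f^*(\w)=\f(\w,\w')f^*(\w')\qquad\text{for every move }(\w,\w'),
\end{equation}
which includes Eq.~\eqref{eq:ratio}.

\emph{The function is $F$-measurable.} Two states of $\Omega_+$ in one cell of $F$ are joined either by a jump or by a path, which is then an $F$-cycle. Either has weight one, so Eq.~\eqref{eq:move} makes $f^*$ equal at the two states. \qed

\subsection{The proof of Theorem~\ref{thm}}\label{app:thm}

Consider any $(\tau,s)$ such that $\tau(s\mid\cdot)$ is positive exactly on $\Omega_+$. Fix $\w\in\Omega_+$ and a player $i$, and put $A=\Pp_i(\w)\cap\Omega_+$. By Definition~\ref{def:JB}(a) and (c), $\JB(\w,i)(\w')=\JB(\w',i)(\w')>0$ for $\w'\in A$. By (b), $\JB(\w,i)$ vanishes outside $A$. The posterior $\mu_{\tau,i}(\cdot\mid\Pp_i(\w),s)$ also has support $A$. The two distributions are therefore equal exactly when their odds agree, that is, when
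\[
\frac{\JB(\w,i)(\w)}{\JB(\w',i)(\w')}=\frac{\mu(\w)\tau(s\mid\w)}{\mu(\w')\tau(s\mid\w')}\qquad\text{for all }\w'\in A.
\]
Letting $\w$ and $i$ vary and using Eq.~\eqref{eq:phi}, we see that $(\tau,s)$ implements $\JB$ if and only if
\begin{equation}\label{eq:bayes}
\f_{\JB}(\w,\w')=\frac{\tau(s\mid\w)}{\tau(s\mid\w')}\qquad\text{for every }(\w,\w')\in E_+.
\end{equation}

If $(\tau,s)$ implements $\JB$, then (i) holds because $\Omega_+$ is the support of the $F$-measurable function $\tau(s\mid\cdot)$. Condition (ii) follows from Eq.~\eqref{eq:bayes} and Proposition~\ref{prop}.

Conversely, assume (i) and (ii). Let $\tau(s\mid\cdot)$ equal $f^*$ on $\Omega_+$ and zero elsewhere, and give the remaining probability to a second signal. By (i) and Proposition~\ref{prop}, $\tau$ is a signaling function, $\tau(s\mid\cdot)$ is positive exactly on $\Omega_+$, and Eq.~\eqref{eq:bayes} holds. \qed

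\subsection{The proof of Corollary~\ref{cor}}\label{app:cor}

Let $g(\w)\le1$ be the total probability at $\w$ of the signals that implement $\JB$. It vanishes outside $\Omega_+$. We have $g(\w)=\f_{\JB}(\w,\w')g(\w')$ for every move: on edges by Eq.~\eqref{eq:bayes}, and on jumps by $F$-measurability. If a lightest walk from $\w$ ends at $\w''$, it follows that $g(\w)=f^*(\w)g(\w'')\le f^*(\w)$. The signal of Appendix~\ref{app:thm} attains this bound at every state of $\Omega_+$. \qed

\end{document}
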